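\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Zmod}[1]{\overline{\Z/({#1})}}
\newcommand{\abcd}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Weak weight bounds modulo prime powers]{On weak weight bounds for eigenforms modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiming, Rustom and Wiese proved that, for $p\ge 5$, the reductions modulo $p^m$ of the eigenforms of a fixed level prime to $p$ all occur as weak eigenforms in bounded weight. We give a short elementary proof that works for every prime and every level.

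A change of variables in period integrals divides the positive integers into finitely many classes, on each of which the coefficients of every eigenform are constant modulo $p^m$. The weight bound then follows from the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Fix a prime $p$ and a level $N$. The Hecke eigenforms on $\Gamma_1(N)$, of all weights together, have only finitely many reductions modulo $p$, see \cite{jochnowitz}. Kiming, Rustom and Wiese \cite{krw} conjectured, for $p\nmid N$, that the same is true modulo $p^m$. Their main theorem is a weak form of this conjecture: for $p\ge5$, all these reductions can be found in bounded weight, provided one allows eigenforms modulo $p^m$ that need not lift to eigenforms in characteristic zero. The purpose of this note is to deduce that theorem, for all $p$ and $N$, from textbook facts about Hecke operators.

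\subsection{Eigenforms modulo \texorpdfstring{$p^m$}{pm}.}
Let $\Zbar\subset\Qbar\subset\CC$ be the ring of algebraic integers, and choose an embedding $\Qbar\hookrightarrow\Qbar_p$. As in \cite{krw}, reduction modulo $p^m$ means passage to the ring
$$
\Zmod{p^m}=\Zbar_p/\{x \mid v_p(x)>m-1\},\qquad\text{where } v_p(p)=1 .
$$

Write $S_k$ for the space of complex cusp forms of weight $k\ge1$ on $\Gamma_1(N)$. We identify a form $f$ with its expansion $\sum_{n\ge1}a_n(f)q^n$. Let $S_k(\Z)=S_k\cap\Z[[q]]$, and for a commutative ring $R$ let $S_k(R)$ be the $R$-span of the image of $S_k(\Z)$ in $R[[q]]$. This module carries Hecke operators $T_n$, $n\in\N=\{1,2,\dots\}$, which we recall in~\ref{subsection:hecke}. The following terminology is that of \cite{krw} and goes back to \cite{ckw}.

\begin{dfn}
An eigenform is an element $f$ of some $S_k$, new or not, that is an eigenvector of every $T_n$ and has $a_1(f)=1$. A weak eigenform modulo $p^m$ of weight $k$ is an element of $S_k(\Zmod{p^m})$ with the same two properties. A strong eigenform modulo $p^m$ is the reduction of a newform on $\Gamma_1(N)$.
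\end{dfn}

\subsection{Finiteness conditions.}
For a newform $f$, let $K_{f,p}$ be the field generated over $\Q_p$ by the $a_\ell(f)$ for primes $\ell\nmid Np$. Let $C_m(f)$ be the image of its valuation ring in $\Zmod{p^m}$, and $A_m(f)\subseteq C_m(f)$ the subring generated by the images of these $a_\ell(f)$. The conditions below are studied in \cite{krw}. In them, $f$ runs through the newforms on $\Gamma_1(N)$ of all weights.
\medskip

\noindent $\mathbf{Weak}_m$: There is a constant $\kappa$ such that each strong eigenform modulo $p^m$ is equal to a weak eigenform modulo $p^m$ of level $N$ and of weight at most $\kappa$.
\smallskip

\noindent $\mathbf{Strong}_m$: There are finitely many strong eigenforms modulo $p^m$.
\smallskip

\noindent $\mathbf{Fin}_m$: Each $S_k(\Zmod{p^m})$ contains finitely many strong eigenforms modulo $p^m$.
\smallskip

\noindent $\mathbf{Rep}_m$: The characters of the $p$-adic Galois representations attached to the forms $f$ have finitely many reductions modulo $p^m$. By Chebotarev's theorem, this says that there are finitely many families $(a_\ell(f)\bmod p^m)_{\ell\nmid Np}$.
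\smallskip

\noindent $\mathbf{I}_m$: The indices $[C_m(f):A_m(f)]$ are bounded.
\smallskip

\noindent $\mathbf{(B)}$: The degrees $[K_{f,p}:\Q_p]$ are bounded (a question of Buzzard \cite{buzzard}).

\subsection{Results.}
We prove the weight bound for an arbitrary modulus.

\begin{thm}\label{thm:weak}
Let $N,M\in\N$ and put $R=\Zbar/M\Zbar$. There is a constant $\kappa=\kappa(N,M)$ with the following property. If $f$ is an eigenform on $\Gamma_1(N)$ of any weight, then for some $k'\le\kappa$ the image of $f$ in $R[[q]]$ lies in $S_{k'}(R)$ and is an eigenvector of all the operators $T_n$ of weight $k'$.

In particular, $\mathbf{Weak}_m$ holds for all $N$, $p$ and $m$.
\end{thm}

The last assertion follows from the case $M=p^m$, since the map $\Zbar\to\Zmod{p^m}$ factors through $\Zbar/p^m\Zbar$. For $p\ge5$ and $p\nmid N$ it is \cite[Theorem 3]{krw}. For $p=2,3$ it was expected in \cite[Remark 1]{krw}, where it is obtained for the coefficients of index prime to $p$. The following immediate consequence, drawn in \cite{krw}, is thus available for these two primes as well.

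\begin{cor}
The conditions $\mathbf{Strong}_m$ and $\mathbf{Fin}_m$ are equivalent.
\end{cor}

The same method gives the other general theorem of that paper, \cite[Theorem 2]{krw}, in a few lines.

\begin{thm}\label{thm:buzzard}
Suppose that $p\nmid N$. If $\mathbf{(B)}$ holds, then so do $\mathbf{Strong}_m$, $\mathbf{Rep}_m$ and $\mathbf{I}_m$ for every $m$. Conversely, $\mathbf{I}_2$ together with either $\mathbf{Strong}_2$ or $\mathbf{Rep}_2$ implies $\mathbf{(B)}$.
\end{thm}

\subsection{Relation to earlier work.}
The only previous proof of $\mathbf{Weak}_m$ for general $N$ and $m$ that we know of is the one in \cite[\S2.7]{krw}, which follows a sketch by Calegari. It uses the Eichler--Shimura embedding into the cohomology of $\Gamma_1(N)\cap\Gamma(p^m)$ to produce a finite quotient of the prime-to-$p$ Hecke algebra of all weights. A projective limit argument and multiplication by Eisenstein series then lead to a form in a single bounded weight. Two further tools are needed to recover the coefficient $a_p$. For small slope this is Coleman's theory \cite{coleman}. For large slope it is the theta operator modulo $p^m$ of Chen and Kiming \cite{ck}, which is responsible for the hypothesis $p\ge5$.

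The proof below uses none of these steps. It consists of one congruence for the coefficients of eigenforms, Proposition~\ref{prop:classes}, followed by the observation that a finite set has finitely many subsets and self-maps.

The ideas behind the congruence are classical. Cutting paths between cusps into unimodular pieces, and expressing Hecke eigenvalues in this way through finitely many periods, is due to Manin \cite{manin72,manin73}. Our Lemma~\ref{lem:periods} is an inexplicit form of his formulas and of Merel's universal Fourier expansions \cite{merel}. The use of the group of periods to obtain congruences that hold in all weights is due to Hatada \cite{hatada}. Calegari and Emerton \cite[Theorem 2.2]{ce} recast his method in the cohomological form on which \cite{krw} builds, and Rustom \cite{rustom_level1} used Merel's modular symbols to sharpen Hatada's congruences in level~$1$. For indices prime to $p$, congruences modulo $p^m$ as in Proposition~\ref{prop:classes} are also implicit in the finite Hecke algebra of \cite{krw}.

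We add two observations. First, if one works with periods at level $N$, the indices divisible by $p$ need no separate treatment. Second, once all indices are under control, the weight can be bounded by counting, without constructing any modular form.

\section{Proofs of the theorems}\label{section:proofs}
Throughout, $N$ and $M$ are fixed and $\Gamma=\Gamma_1(N)$. We begin by listing everything that is quoted in the proof of Theorem~\ref{thm:weak}.

\subsection{Hecke operators.}\label{subsection:hecke}
For an integer matrix $g=\abcd abcd$ of positive determinant, put
$$
(f|_kg)(z)=\det(g)^{k-1}(cz+d)^{-k}f(gz).
$$
For $d\in\N$ let $[d]_k$ be the operator $d^{k-1}\langle d\rangle$ on $S_k$. Here $\langle d\rangle$ is the diamond operator, taken to be $0$ if $\gcd(d,N)>1$. It is multiplicative in $d$ and depends only on $d$ modulo~$N$.
\smallskip

(a) We have $T_nf=\sum_{\delta\in\mathcal R_n}f|_k\delta$, where $\mathcal R_n$ is a finite set of integer matrices of determinant $n$ that does not depend on $k$. On $q$-expansions,
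\begin{equation}\label{eq:hecke}
a_t(T_nf)=\sum_{d\mid\gcd(t,n)}a_{tn/d^2}([d]_kf).
\end{equation}
An eigenform satisfies $T_nf=a_n(f)f$ and is an eigenvector of each $\langle d\rangle$. See \cite[\S\S3.3--3.5]{shimura} and \cite[\S5.3]{ds}.
\smallskip

(b) We have $S_k(\Z)\otimes\CC=S_k$, and $S_k(\Z)$ is stable under all $T_n$ and $\langle d\rangle$, see \cite[\S\S12.3--12.4]{di}. Let us recall the usual consequences. The functionals $a_n$ generate the dual of $S_k(\Z)$, because a form whose coefficients are all divisible by a prime $\ell$ lies in $\ell S_k(\Z)$. Hence $S_k(R)=S_k(\Z)\otimes R$ for every ring $R$, and the operators act $R$-linearly on it, subject to \eqref{eq:hecke}. Moreover, the coefficients of an eigenform $f\in S_k$ lie in the ring of integers $\OO$ of a number field, and $f\in S_k(\OO)$.
\smallskip

(c) For an eigenform $f\in S_k$ and $\operatorname{Re}s>k/2+1$, the series $L(f,s)=\sum a_n(f)n^{-s}$ and its Euler product converge absolutely, so that $L(f,s)\ne0$, see \cite[\S5.9]{ds}. In particular, $L(f,k-1)\neq0$ if $k\ge5$.

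\subsection{Periods.}
Call an ordered pair of cusps an \emph{edge} if it has the form $(g0,g\infty)$ with $g\in\SL_2(\Z)$. The reverse of an edge is an edge, and any two cusps are joined by a chain of edges. Indeed, given $a/c$ in lowest terms with $c\ge1$, solve $ad-bc=1$ with $0\le d<c$. Then $(b/d,a/c)$ is an edge, and on repeating this we arrive at the denominator $0$, that is, at $\infty$. Since $\Gamma$ has finite index in $\SL_2(\Z)$, the edges form finitely many $\Gamma$-orbits. Let $E_1=(0,\infty),E_2,\dots,E_r$ represent them.

For $k\ge2$ let $V_k\subset\Z[X,Y]$ be the group of homogeneous polynomials of degree $k-2$. Integer matrices $g=\abcd abcd$ act on it from the left by
$$
(gP)(X,Y)=P(dX-bY,\,-cX+aY).
$$
If $\det g>0$, then $(gP)(gz,1)=\det(g)^{k-2}(cz+d)^{2-k}P(z,1)$. For $f\in S_k$ and any pair of cusps $E$, the substitution $z\mapsto gz$ therefore gives
\begin{equation}\label{eq:substitution}
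\int_E(f|_kg)(z)\,P(z,1)\,dz=\int_{gE}f(z)\,(gP)(z,1)\,dz .
\end{equation}
The integrals are taken along the geodesic from the first cusp to the second. As $f$ is cuspidal, they converge and are additive along chains. We define the periods
$$
\omega_j(f,P)=\int_{E_j}f(z)\,P(z,1)\,dz\qquad(1\le j\le r,\ P\in V_k).
$$

\begin{lem}\label{lem:periods}
For each $n\in\N$ there are integers $\mu_n(i,j,g)$, indexed by $1\le i,j\le r$ and $g\in\Mat_2(\Z)$ and almost all zero, such that
$$
\omega_i(T_nf,P)=\sum_{j,g}\mu_n(i,j,g)\,\omega_j(f,gP)
$$
for all $i$, all $k\ge2$, all $f\in S_k$ and all $P\in V_k$.
\end{lem}

\begin{proof}
By (a) and \eqref{eq:substitution},
$$
\omega_i(T_nf,P)=\sum_{\delta\in\mathcal R_n}\int_{\delta E_i}f(z)\,(\delta P)(z,1)\,dz .
$$
Join the two cusps of $\delta E_i$ by a chain of edges, and write each of these edges as $\gamma E_j$ with $\gamma\in\Gamma$. Since $f|_k\gamma=f$, formula \eqref{eq:substitution} shows that the edge $\gamma E_j$ contributes $\omega_j(f,\gamma^{-1}\delta P)$. None of these choices involves $k$, $f$ or $P$.
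\end{proof}

\subsection{Congruences in all weights.}

\begin{prop}\label{prop:classes}
There is an equivalence relation $\sim$ on $\N$ with finitely many classes, depending only on $N$ and $M$, such that every eigenform $f$ on $\Gamma_1(N)$ satisfies
$$
a_n(f)-a_{n'}(f)\in M\Zbar\qquad\text{whenever } n\sim n' .
$$
\end{prop}

\begin{proof}
Declare that $n\sim n'$ if, for all $i,j$ and every residue class $G\in\Mat_2(\Z/M\Z)$,
$$
\sum_{g\in G}\mu_n(i,j,g)\equiv\sum_{g\in G}\mu_{n'}(i,j,g)\pmod M .
$$
This relation has finitely many classes.

Let $f$ be an eigenform of weight $k\ge5$, and let $\Lambda=\sum_j\omega_j(f,V_k)\subset\CC$ be its group of periods. It is finitely generated, and it is nonzero because, by (c),
$$
|\omega_1(f,X^{k-2})|=(k-2)!\,(2\pi)^{1-k}\,|L(f,k-1)|\neq0 .
$$
The class of $\omega_j(f,gP)$ in $\Lambda/M\Lambda$ depends on $g$ only modulo $M$. So if $n\sim n'$, Lemma~\ref{lem:periods} gives
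$$
a_n(f)\,\omega_i(f,P)-a_{n'}(f)\,\omega_i(f,P)\in M\Lambda
$$
for all $i$ and $P$. Thus multiplication by $(a_n(f)-a_{n'}(f))/M$ maps the nonzero finitely generated group $\Lambda$ into itself, and this number is an algebraic integer.

There remain the finitely many eigenforms of weight at most $4$. By (b), the coefficients of each of them take finitely many values modulo $M\Zbar$, and we subdivide the classes according to these values.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}.}
We sort the weights into finitely many types, and show that an eigenform modulo $M$ can be moved to any weight of the same type as its own. The operators $[d]_k$ are carried along to ensure that it is still an eigenvector in the new weight.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $W$ be the set of series $\sum_{n\ge1}b_nq^n$ over $\Z/M\Z$ such that $b_n=b_{n'}$ whenever $n\sim n'$. This is a finite set. For $k\ge1$ put
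$$
W_k=\{h\in S_k(\Z/M\Z)\mid [d]_kh\in W\text{ for all }d\in\N\}.
$$
As $[1]_k$ is the identity and $[d]_k[d']_k=[dd']_k$, this is a subset of $W$ that is stable under every $[d]_k$. By the \emph{type} of $k$ we mean the subset $W_k\subseteq W$ together with its self-maps $[1]_k,\dots,[NM]_k$. There are finitely many types. Choose $\kappa$ so that every weight has the same type as some weight $\le\kappa$.

Let $f$ be an eigenform of weight $k$, and let $k'\le\kappa$ have the same type as $k$. On forms over $\Z/M\Z$, the operators $[d]_k$ and $[d]_{k'}$ depend only on $d$ modulo $NM$, so they agree on $W_k=W_{k'}$ for all $d$. By \eqref{eq:hecke}, the operators $T_n$ of weights $k$ and $k'$ also agree on this set.

Take $\OO$ as in (b), choose a $\Z$-basis $(u_\nu)$ of $\OO$, and write
$$
f=\sum_\nu u_\nu f_\nu\qquad\text{with } f_\nu\in S_k(\Z).
$$
For each $d$, the form $[d]_kf=\sum_\nu u_\nu[d]_kf_\nu$ is an $\OO$-multiple of $f$. If $n\sim n'$, then Proposition~\ref{prop:classes} gives
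$$
\sum_\nu u_\nu\bigl(a_n([d]_kf_\nu)-a_{n'}([d]_kf_\nu)\bigr)\in\OO\cap M\Zbar=M\OO ,
$$
so each of the integers in parentheses is divisible by $M$. In other words, the reductions $\bar f_\nu$ modulo $M$ lie in $W_k=W_{k'}\subseteq S_{k'}(\Z/M\Z)$.

Consequently the image $\bar f=\sum_\nu\bar u_\nu\bar f_\nu$ of $f$ in $R[[q]]$ lies in $S_{k'}(R)$. By linearity, $T_n\bar f$ is the same in weight $k'$ as in weight $k$, where it equals $a_n(\bar f)\bar f$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:buzzard}.}
In the first half of the proof, Proposition~\ref{prop:classes} takes the place of the Hermite--Minkowski argument of \cite{krw}. The rest is as in that paper. We quote two standard facts on newforms: a Galois conjugate of a newform is a newform, and a newform is determined by its coefficients at almost all primes. See \cite[\S\S2, 6]{deligne-serre} and \cite[Theorem 4.6.19]{miyake}.

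\begin{proof}[Proof of Theorem~\ref{thm:buzzard}]
By these facts, a newform $f$ is fixed by every automorphism of $\Qbar_p$ over $K_{f,p}$, so all its coefficients lie in $K_{f,p}$.

Assume $\mathbf{(B)}$. As $\Q_p$ has finitely many extensions of each degree, all the fields $K_{f,p}$ lie in one finite extension of $\Q_p$. Let $C$ be the image of its valuation ring in $\Zmod{p^m}$. This finite ring contains every $C_m(f)$, which proves $\mathbf{I}_m$. By Proposition~\ref{prop:classes} with $M=p^m$, a strong eigenform modulo $p^m$ is given by a function from the finite set $\N/{\sim}$ to $C$. This proves $\mathbf{Strong}_m$, which implies $\mathbf{Rep}_m$.

Conversely, assume $\mathbf{Rep}_2$ and $\mathbf{I}_2$. By $\mathbf{Rep}_2$ there are finitely many rings $A_2(f)$, each of them finite, so $\#C_2(f)$ is bounded by $\mathbf{I}_2$. If $K_{f,p}$ has ramification index $e$ and residue degree $s$, then $\#C_2(f)=p^{s(e+1)}$. Hence $[K_{f,p}:\Q_p]=se$ is bounded.
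\end{proof}

\section{Further results}

\subsection{Testing congruences on finitely many coefficients.}
Proposition~\ref{prop:classes} gives, for eigenforms, a bound of Sturm type that does not involve the weight.

\begin{cor}
There is a constant $n_0=n_0(N,p,m)$ such that two eigenforms on $\Gamma_1(N)$, of any weights, are congruent modulo $p^m$ as soon as their first $n_0$ coefficients are. Hence $\mathbf{Strong}_m$ holds if and only if, for each $n\le n_0$, the $n$-th coefficients of the newforms take finitely many values modulo $p^m$.
\end{cor}

\begin{proof}
Take $M=p^m$, and choose $n_0$ so that $\{1,\dots,n_0\}$ meets every class.
\end{proof}

Explicit reductions of this kind in level $1$, obtained from generators of Hecke algebras, are used in \cite{rustom_level1}.

\subsection{Further questions.}
The corollary does not prove $\mathbf{Strong}_m$, because the ring $\Zmod{p^m}$ is infinite. Also, like the proof in \cite{krw}, ours gives no explicit value of $\kappa$: it bounds the number of types, but not the first weight in which a given type occurs. The computations in \cite{krw} are consistent with the bound $2p^m+p^2+1$ in $\mathbf{Weak}_m$ for $m\ge2$, independently of $N$. It would be interesting to know whether explicit choices of the integers $\mu_n(i,j,g)$, such as those provided by \cite{merel}, lead to a bound of this kind.

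\end{document}
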